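\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cm}{{\cal M}}
\newcommand{\cq}{{\cal Q}}
\newcommand{\bI}{{\bf I}}
\newcommand{\eqd}{\stackrel{d}{=}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title{Particles with quantile-dependent jump rates:\\
A short proof that stationary distributions\\ concentrate on the traveling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study $n$ particles on the real line, each of which jumps to the right at a rate that decreases with its rank. Stolyar proved that the stationary empirical distribution of the particles, seen from their center of mass, converges to a traveling wave shape as $n\to\infty$. His proof combines a uniform moment bound, a process-level mean-field limit, and a contraction theorem for the limiting equation. We give a short proof that uses none of these results. It consists of two steady-state drift computations and Jensen's inequality. The same argument yields the existence and uniqueness of the wave shape. The convergence is obtained for jump sizes with a finite second moment, in place of a finite moment of order $2+\chi$, $\chi>0$.
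\end{abstract}

\section{Introduction}

The system studied here has $n$ particles on the real line. At the points of its own Poisson process, a particle attempts a jump to the right, of random size $Z>0$. The success probability depends on the particle's rank, and is smaller for particles closer to the front. Those behind therefore tend to catch up, and the configuration seen from its center of mass has a steady state. The question is what this steady state looks like for large $n$.

The model comes from the analysis of parallel simulation \cite{GMP,GSS}. Greenberg, Malyshev and Popov \cite{GMP} derived its deterministic large-$n$ dynamics, the mean-field model, for a special class of jump rules. Greenberg, Shenker and Stolyar \cite{GSS} showed that the mean-field dynamics contracts the $L_1$-distance. Stolyar \cite{St-wave} proved that it has a traveling wave solution when $\E Z^2<\infty$, and conjectured that the centered stationary states concentrate on the shape of this wave \cite[Conjecture 7.1]{St-wave}.

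The work closest to ours is Stolyar's paper \cite{St-stat}, whose main theorem establishes the conjectured convergence when $\E Z^{2+\chi}<\infty$ for some $\chi>0$. The proof there first bounds the stationary $(1+\chi)$-th moments uniformly in $n$. It then proves convergence to the mean-field model in Skorohod space, and deduces that any limit of stationary distributions is invariant for the mean-field dynamics. Finally, it identifies the invariant distribution by the contraction theorem of \cite{GSS}. Banerjee, Budhiraja and Imon \cite{BBI} also go through a process-level limit, for a related model. Jonckheere and Shneer \cite{JS} study traveling waves by means of distributional equations; their passage from particles to waves takes stationary propagation of chaos as a hypothesis. For rank-based diffusions, Reygner \cite{Rey} works directly in steady state, using an explicit formula for the stationary distribution \cite{PP}.

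We also work directly in steady state, but need no such formula. The paper contains the following results.
\begin{description}
\item[(a)] The main theorem of \cite{St-stat}, with all of its conclusions (Theorem~\ref{th-main}). The convergence holds in expected Wasserstein distance, and under the moment condition $\E Z^2<\infty$ of the original conjecture.
\item[(b)] Two relations for the stationary quantile function (Theorem~\ref{th-balance}). They come from the drift of the sum of squared locations and the drift of the sum of the $k$ smallest locations.
\item[(c)] A proof that random quantile functions satisfying these two relations are asymptotically non-random, and that their limits are traveling wave shapes (Theorem~\ref{th-rigid}).
\end{description}
The main new step is (c). The first relation is linear in the quantile function and the second is concave, so both pass, as inequalities, to the {\em expected} quantile function. In the limit the two inequalities are compatible only if there is no loss in Jensen's inequality, and this rules out fluctuations.

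No result of the papers above is used in the proofs. Besides standard real analysis, we only need Foster's criterion for Markov chains. Some of the tools have precedents. A quadratic Lyapunov function is used for a single particle in \cite{St-wave}, and we truncate our Lyapunov function as is done in \cite{St-stat}. Summing the drifts over the lowest ranks is familiar from rank-based diffusions \cite{PP}. For the jump probability $\eta(u)=1-u$, the distributional form of the wave equation (Lemma~\ref{lem-wave}) appears in \cite{JS}.

\subsection{Outline of the rest of the paper.}

Sections~\ref{sec-model} and \ref{sec-notation} set up the model and the notation, and Section~\ref{sec-results} states the three theorems. Theorem~\ref{th-balance} is proved in Section~\ref{sec-balance} and Theorem~\ref{th-rigid} in Section~\ref{sec-rigid}. Section~\ref{sec-main} derives Theorem~\ref{th-main} from them. Section~\ref{sec-discuss} comments on the assumptions.

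\section{The model and main result}
\label{sec-model}

We use the model and the normalization of \cite{St-stat}. Each of the $n$ particles receives jump urges according to an independent Poisson process of rate $1$. If the particle receiving an urge is $i$-th from the left, with ties broken uniformly at random, it jumps with probability $\eta_n(i/n)$ and otherwise stays in place. We view $\eta_n$ as a non-increasing function on $(0,1]$, constant on each interval $((i-1)/n,i/n]$. We assume that
\[
\epsilon_n\doteq\sup_{0<u\le1}|\eta_n(u)-\eta(u)|\to0,
\]
where $\eta$ is continuous and strictly decreasing, $\eta(0)=1$ and $\eta(1)=0$. Put
\[
v=\int_0^1\eta(u)\,du\in(0,1),\qquad v_n=\int_0^1\eta_n(u)\,du,
\]
so that $v_n\to v$.

Jump sizes are independent copies of a random variable $Z>0$ with distribution function $J$. We write $\bar J=1-J$ and $m^{(\ell)}=\E Z^\ell$, and take $m^{(1)}=1$. (The unit rate and the unit mean are choices of time and space units.) Our conditions on $Z$ are
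\begin{equation}\label{eq-moment}
m^{(2)}<\infty
\end{equation}
and
\begin{equation}\label{eq-density}
\mbox{$J$ has a density $J'$, and }~\gamma(a)\doteq\inf_{0\le y\le a}J'(y)>0~\mbox{ for all $a\ge0$.}
\end{equation}

Let $f^n(t)$ be the empirical distribution function of the locations at time $t$, and let $\mathring f^n(t)$ be its translate with mean $0$. When the Markov process $\mathring f^n(\cdot)$ is stable (positive Harris recurrent), $\mathring f^n(\infty)$ denotes a state drawn from its unique stationary distribution.

The mean-field equation of the system is
\[
\frac{\partial}{\partial t}f(x,t)=-\int_{-\infty}^x\eta(f(y,t))\,\bar J(x-y)\,d_yf(y,t).
\]
A {\em traveling wave shape} (TWS) is a distribution function $\phi$ for which $\phi(x-vt)$ is a solution. Explicitly, as in \cite[Section 3.1]{St-wave}, a TWS is a Lipschitz distribution function such that
\begin{equation}\label{eq-wave}
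v\,\phi'(x)=\int_{-\infty}^x\eta(\phi(y))\,\bar J(x-y)\,d\phi(y)\quad\mbox{for a.e. $x$.}
\end{equation}
Informally, the main result says that there is exactly one TWS with mean $0$, and that $\mathring f^n(\infty)$ is close to it when $n$ is large.

\section{Basic notation}
\label{sec-notation}

Let $\cm$ be the set of proper distribution functions on $\R$, with the topology of weak convergence. For $f\in\cm$ put $\Phi_\ell(f)=\int|x|^\ell\,df(x)$, and let $f^{-1}(u)=\inf\{x\,|\,f(x)\ge u\}$, $0<u<1$, be the quantile function. If $f$ is continuous, then $f(f^{-1}(u))=u$. The $L_1$-norm with respect to Lebesgue measure, on $\R$ or on $(0,1)$, is $\|\cdot\|_1$. The Wasserstein $W_1$-distance between $f,g\in\cm$ is the area between their graphs,
\begin{equation}\label{eq-area}
\|f-g\|_1=\|f^{-1}-g^{-1}\|_1,
\end{equation}
and convergence in this distance implies weak convergence. We write $\Rightarrow$ and $\eqd$ for convergence and equality in distribution, $\bI\{\cdot\}$ for an indicator, $a\wedge b=\min\{a,b\}$ and $a^+=\max\{a,0\}$.

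Throughout, $U,S,Y$ are independent random variables: $U$ is uniform on $(0,1)$, $S$ has density $\eta/v$ on $(0,1)$, and $Y$ has density $\bar J$ on $(0,\infty)$. Thus $\E Y^p=m^{(p+1)}/(p+1)$, and the distribution function of $Y$ is
\[
R(y)=\int_0^{y^+}\bar J(z)\,dz=\E[Z\wedge y^+].
\]
It is continuous on $\R$ and concave on $[0,\infty)$.

Let $\cq$ be the set of non-decreasing integrable functions $q:(0,1)\to\R$, and let $\mathring\cq$ consist of those with $\int_0^1q=0$. Random functions are always assumed jointly measurable. For a fixed $q\in\cq$ and $0<u<1$ define
\begin{align*}
D(q)&=\int_0^1\Big(1-\frac{\eta(s)}{v}\Big)q(s)\,ds=\E q(U)-\E q(S),\\
T_u(q)&=\frac1v\int_0^u\eta(s)\,R(q(u)-q(s))\,ds=\pr\{q(S)+Y\le q(u)\}.
\end{align*}

\section{Formal statements of main results}
\label{sec-results}

\subsection{Limit of stationary distributions.}

\begin{thm}\label{th-main}
Assume \eqref{eq-moment} and \eqref{eq-density}. Then a TWS exists, is unique up to a shift, and has a finite mean. Let $\phi$ be the TWS with mean $0$. The process $\mathring f^n(\cdot)$ is stable for all large $n$, and
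\begin{equation}\label{eq-main}
\lim_{n\to\infty}\E\|\mathring f^n(\infty)-\phi\|_1=0.
\end{equation}
In particular, $\|\mathring f^n(\infty)-\phi\|_1\Rightarrow0$ and $\mathring f^n(\infty)\Rightarrow\phi$. If $m^{(2+\chi)}<\infty$ for some $\chi>0$, then $\Phi_{1+\chi}(\phi)<\infty$.
\end{thm}

This contains Theorem 1 of \cite{St-stat}.

\subsection{Two relations that determine the limit.}

Let $X_n$ be random functions with values in $\mathring\cq$ and $\E\|X_n\|_1<\infty$. We call the sequence $\{X_n\}$ {\em balanced} if
\begin{equation}\label{eq-A}
\limsup_{n\to\infty}\E D(X_n)\le\E Y
\end{equation}
and
\begin{equation}\label{eq-B}
\lim_{n\to\infty}\E T_u(X_n)=u\quad\mbox{for every $u\in(0,1)$.}
\end{equation}

\begin{thm}\label{th-balance}
Assume \eqref{eq-moment} and \eqref{eq-density}. Then $\mathring f^n(\cdot)$ is stable for all large $n$, and the stationary quantile functions $X_n=[\mathring f^n(\infty)]^{-1}$ form a balanced sequence.
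\end{thm}

\begin{thm}\label{th-rigid}
Assume \eqref{eq-moment} and \eqref{eq-density}. For any balanced sequence $\{X_n\}$ there is a non-random TWS $\phi$ with mean $0$ such that $\E\|X_n-\phi^{-1}\|_1\to0$ along a subsequence.
\end{thm}

\section{Proof of Theorem~\ref{th-balance}}
\label{sec-balance}

\subsection{The functional $D$ controls the $L_1$-norm.}

Let $u_0\in(0,1)$ be the point where $\eta(u_0)=v$, and let $\rho=|1-\eta/v|$. The function $1-\eta/v$ is strictly increasing, vanishes at $u_0$, and has integral $0$. Hence
\[
\kappa\doteq\int_0^{u_0}\rho(s)\,ds=\int_{u_0}^1\rho(s)\,ds>0.
\]

\begin{lem}\label{lem-D}
For $q\in\cq$,
\begin{equation}\label{eq-D}
D(q)=\int_0^1\rho(s)\,|q(s)-q(u_0)|\,ds.
\end{equation}
For $q\in\mathring\cq$, we have $\|q\|_1\le(2/\kappa)D(q)$.
\end{lem}

{\em Proof.} Subtracting the constant $q(u_0)$ from $q$ does not change $D(q)$, and makes the integrand in its definition non-negative. This gives \eqref{eq-D}. The functions $\rho$ and $|q-q(u_0)|$ are both non-increasing on $(0,u_0)$ and both non-decreasing on $(u_0,1)$. Chebyshev's integral inequality, applied on each of these intervals, gives $D(q)\ge\kappa\|q-q(u_0)\|_1$. If $\int_0^1q=0$, then $|q(u_0)|\le\|q-q(u_0)\|_1$, and so $\|q\|_1\le2\|q-q(u_0)\|_1$. $\Box$

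\subsection{Equivalent view of the process.}

A centered state is a vector $w=(w_1,\dots,w_n)$ with $w_1\le\dots\le w_n$ and $\sum_iw_i=0$. We identify it with its quantile function $w(u)=w_{\lceil nu\rceil}$, an element of $\mathring\cq$. Upon an urge, a rank $i$ is chosen uniformly. With probability $\eta_n(i/n)$, we add $Z$ to $w_i$, subtract $Z/n$ from all coordinates, and sort them. Let $P$ be the transition kernel of this step.

The process $\mathring f^n(\cdot)$ is the chain $P$ run at the points of an independent Poisson process of rate $n$. So, if the chain is positive Harris recurrent, the process is stable and has the same stationary distribution.

\subsection{Stability.}

Let $V(w)=\sum_iw_i^2$. A jump of size $Z$ at rank $i$ changes $V$ by $2w_iZ+(1-1/n)Z^2$. Since $\int_0^1\eta w=-vD(w)$, and $|\int_0^1(\eta_n-\eta)w|\le(2\epsilon_n/\kappa)D(w)$ by Lemma~\ref{lem-D}, we get
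\begin{equation}\label{eq-drift}
PV(w)-V(w)\le2\int_0^1\eta_n(s)w(s)\,ds+v_nm^{(2)}\le-2c_nD(w)+v_nm^{(2)},
\end{equation}
where $c_n\doteq v-2\epsilon_n/\kappa\to v$. From now on $n$ is so large that $c_n>0$ and $\eta_n(1/n)>0$.

Suppose $\max_i|w_i|\le a$, and follow the particles from $w$ without re-centering. Consider the event that, in each of the next $n$ steps, rank $1$ is chosen, and that particle jumps and lands in $(a,a+1)$. On this event the $k$-th jump starts from $w_k$ and has size at most $2a+1$, and each particle jumps once. By \eqref{eq-density},
\[
P^n(w,\cdot)\ge\big[\gamma(2a+1)\,\eta_n(1/n)/n\big]^n\,\alpha(\cdot),
\]
where $\alpha$ is the law of $n$ independent uniform points in $(0,1)$, centered and sorted. As $\alpha$ does not depend on $w$ or $a$, the chain is $\alpha$-irreducible and bounded sets are small.

We use Foster's criterion \cite[Theorem 11.3.4]{MT}: an irreducible chain is positive Harris recurrent if
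\[
PV(w)\le V(w)-1+b\,\bI\{w\in C\}\quad\mbox{for all $w$,}
\]
where $b<\infty$, the set $C$ is small, and $V\ge0$ is finite everywhere and bounded on $C$. By \eqref{eq-drift}, this holds with $b=1+v_nm^{(2)}$ and $C=\{w\,|\,2c_nD(w)\le b\}$, which is a bounded set by Lemma~\ref{lem-D}. This proves stability.

Below, $X_n$ has the stationary distribution. Thus $\E(Ph-h)(X_n)=0$ whenever $\E|h(X_n)|<\infty$.

\subsection{Proof of \eqref{eq-A}.}

Take $h=V\wedge K$ with $K>0$. We have $Ph-h\le PV-V$ where $V\le K$, and $Ph-h\le0$ elsewhere. Hence, by \eqref{eq-drift},
\[
2c_n\,\E\big[D(X_n)\,\bI\{V(X_n)\le K\}\big]\le v_nm^{(2)}=2v_n\,\E Y.
\]
Letting $K\uparrow\infty$ gives $\E D(X_n)\le(v_n/c_n)\E Y$, and \eqref{eq-A} follows. By Lemma~\ref{lem-D}, we also have $\E\|X_n\|_1<\infty$.

\subsection{Proof of \eqref{eq-B}.}

Fix $u\in(0,1)$, let $k=\lceil nu\rceil-1$, and take $h(w)=w_1+\dots+w_k$. Then $\E|h(X_n)|\le n\,\E\|X_n\|_1<\infty$.

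Consider the effect of a jump on the $k$ smallest locations, before re-centering. A jump at rank $i>k$ leaves them unchanged. A jump at rank $i\le k$ replaces $w_i$ among them by $(w_i+Z)\wedge w_{k+1}$, and so increases their sum by $Z\wedge(w_{k+1}-w_i)$. In both cases re-centering then decreases the sum by $kZ/n$. Therefore
\[
Ph(w)-h(w)=\frac1n\sum_{i=1}^k\eta_n(i/n)\,R(w_{k+1}-w_i)-\frac kn\,v_n.
\]
Since $w(u)=w_{k+1}$ and $R(0)=0$, the first term on the right equals $\int_0^u\eta_n(s)R(w(u)-w(s))\,ds$, which is within $\epsilon_n$ of $vT_u(w)$. Taking stationary expectations gives
\[
\big|v\,\E T_u(X_n)-(k/n)v_n\big|\le\epsilon_n,
\]
and \eqref{eq-B} follows. $\Box$

\section{Proof of Theorem~\ref{th-rigid}}
\label{sec-rigid}

\subsection{Equivalent characterization of traveling wave shapes.}

\begin{lem}\label{lem-wave}
A distribution function $\phi\in\cm$ is a TWS if and only if
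\begin{equation}\label{eq-fixed}
\phi^{-1}(U)\eqd\phi^{-1}(S)+Y.
\end{equation}
\end{lem}

{\em Proof.} Either property implies that $\phi$ is Lipschitz; for \eqref{eq-fixed} this is because $Y$ has a bounded density. Then $\phi(\phi^{-1}(s))=s$, so $\phi^{-1}(S)$ has the law $v^{-1}\eta(\phi(y))\,d\phi(y)$. Hence the two sides of \eqref{eq-wave}, divided by $v$, are the densities of the two sides of \eqref{eq-fixed}. $\Box$

\subsection{Expected quantile functions converge to a wave.}

Let $\{X_n\}$ be balanced. By monotonicity, every $q\in\cq$ satisfies
\begin{equation}\label{eq-local}
|q(u)|\le\frac{\|q\|_1}{u\wedge(1-u)}.
\end{equation}
So $q_n(u)\doteq\E X_n(u)$ is finite. By Fubini's theorem, $q_n\in\mathring\cq$ and $D(q_n)=\E D(X_n)$. By \eqref{eq-A} and Lemma~\ref{lem-D}, the norms $\|q_n\|_1$ are bounded. Using \eqref{eq-local} and Helly's selection theorem, we pass to a subsequence along which $q_n$ converges at every point of $(0,1)$ to a non-decreasing function $q$. Fatou's lemma shows that $q\in\cq$ and, in view of \eqref{eq-D}, that
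\begin{equation}\label{eq-fatou}
D(q)\le\liminf_nD(q_n)\le\limsup_nD(q_n)\le\E Y.
\end{equation}

For $0<s<u<1$ let
\[
\Delta_n(s,u)=R\big(q_n(u)-q_n(s)\big)-\E R\big(X_n(u)-X_n(s)\big).
\]
Since $X_n(u)-X_n(s)\ge0$ and $R$ is concave on $[0,\infty)$, Jensen's inequality gives $0\le\Delta_n\le1$. By bounded convergence and \eqref{eq-B},
\begin{equation}\label{eq-gap}
0\le\frac1v\int_0^u\eta(s)\Delta_n(s,u)\,ds=T_u(q_n)-\E T_u(X_n)\longrightarrow T_u(q)-u.
\end{equation}

Define $\phi$ to be the distribution function of $q(S)+Y$. It is continuous and has a finite mean, and $T_u(q)=\phi(q(u))$. So \eqref{eq-gap} gives $\phi(q(u))\ge u$, that is, $q(u)\ge\phi^{-1}(u)$, for all $u$. On the other hand, by \eqref{eq-fatou},
\[
\int_0^1\big[q(u)-\phi^{-1}(u)\big]\,du=\E q(U)-\E[q(S)+Y]=D(q)-\E Y\le0.
\]
We conclude that
\begin{equation}\label{eq-equal}
q=\phi^{-1}~\mbox{ a.e.},\qquad T_u(q)=u~\mbox{ for a.e. $u$},\qquad D(q)=\E Y.
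\end{equation}
By the first equality and the definition of $\phi$, relation \eqref{eq-fixed} holds. Thus $\phi$ is a TWS.

By the last equality in \eqref{eq-equal} and by \eqref{eq-fatou}, $D(q_n)\to D(q)$. Then \eqref{eq-D} and Scheff\'e's lemma show that $\rho\,|q_n-q_n(u_0)|$ converges in $L_1$. Fix a compact interval in $(0,1)$ with $u_0$ in its interior. On this interval the $q_n$ are uniformly bounded, and outside it $\rho$ is bounded away from $0$. Hence the $q_n$ are uniformly integrable on $(0,1)$, and
\begin{equation}\label{eq-means}
\|q_n-\phi^{-1}\|_1\to0.
\end{equation}
In particular, $\phi$ has mean $0$.

\subsection{Fluctuations vanish.}

For $a\ge0$, the function $R$ is concave on $[0,\infty)$, and $R''=-J'\le-\gamma(a)$ a.e. on $[0,a]$. Therefore
\[
R(y)\le R(a)+\bar J(a)(y-a)-\frac{\gamma(a)}2\big[(a-y)^+\big]^2,\qquad y\ge0.
\]
If $\xi\ge0$ is a random variable with mean $a$, then $\E(a-\xi)^+=\frac12\E|\xi-a|$. Substituting $y=\xi$, taking expectations and using the Cauchy--Schwarz inequality, we obtain
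\begin{equation}\label{eq-jensen}
R(a)-\E R(\xi)\ge\frac{\gamma(a)}8\big(\E|\xi-a|\big)^2.
\end{equation}

Let $e_n=X_n-q_n$ and $d_n(s,u)=\E|e_n(u)-e_n(s)|$. For $s<u$, inequality \eqref{eq-jensen} with $\xi=X_n(u)-X_n(s)$ reads
\begin{equation}\label{eq-dn}
\Delta_n(s,u)\ge\tfrac18\,\gamma\big(q_n(u)-q_n(s)\big)\,d_n(s,u)^2.
\end{equation}
By \eqref{eq-gap}, \eqref{eq-equal} and bounded convergence, $\iint_{s<u}\eta(s)\Delta_n(s,u)\,ds\,du\to0$. As $\eta>0$ on $(0,1)$, we can pass to a further subsequence along which $\Delta_n\to0$ a.e. on the triangle $\{0<s<u<1\}$. For fixed $s,u$ the sequence $q_n(u)-q_n(s)$ is bounded, so \eqref{eq-dn} and \eqref{eq-density} give $d_n\to0$ a.e. on the triangle. The $d_n$ are uniformly integrable there, because $d_n(s,u)\le2(q_n(u)-q_n(s))$. Hence their integrals tend to $0$.

Finally, $\int_0^1e_n=0$, so $e_n(u)=\int_0^1[e_n(u)-e_n(s)]\,ds$, and
\[
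\E\|X_n-q_n\|_1\le2\iint_{s<u}d_n(s,u)\,ds\,du\to0.
\]
Together with \eqref{eq-means}, this proves the theorem. $\Box$

\section{Proof of Theorem~\ref{th-main}}
\label{sec-main}

\subsection{Moments of a traveling wave shape.}

\begin{lem}\label{lem-moments}
If $p\ge1$ and $m^{(p+1)}<\infty$, then $\Phi_p(\phi)<\infty$ for every TWS $\phi$.
\end{lem}

{\em Proof.} Let $q=\phi^{-1}$, and write $N(\xi)=(\E|\xi|^p)^{1/p}$, so that $N(Y)<\infty$. For any bounded $1$-Lipschitz function $g$, relation \eqref{eq-fixed} and Minkowski's inequality give
\begin{equation}\label{eq-mink}
\big|N(g(q(U)))-N(g(q(S)))\big|\le N(Y).
\end{equation}
Fix $K>0$ and $u_1\in(0,1)$ with $u_1\ne u_0$, and put $\theta=(\eta(u_1)/v)^{1/p}$.

If $u_1>u_0$, then $\theta<1$, and we take $g(x)=(x-q(u_1))^+\wedge K$. The function $g(q(\cdot))$ vanishes outside $(u_1,1)$, and on this interval the density of $S$ is at most $\theta^p$. So $N(g(q(S)))\le\theta N(g(q(U)))$.

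If $u_1<u_0$, then $\theta>1$, and we take $g(x)=(q(u_1)-x)^+\wedge K$. Now $g(q(\cdot))$ vanishes outside $(0,u_1)$, and on this interval the density of $S$ is at least $\theta^p$. So $N(g(q(S)))\ge\theta N(g(q(U)))$.

In both cases \eqref{eq-mink} gives $N(g(q(U)))\le N(Y)/|1-\theta|$. Letting $K\uparrow\infty$, we see that both tails of $q(U)$ have finite $p$-th moment. $\Box$

\subsection{Completion of the proof of Theorem~\ref{th-main}.}

Stability is part of Theorem~\ref{th-balance}, and a TWS exists by Theorems~\ref{th-balance} and \ref{th-rigid}. Lemma~\ref{lem-moments} with $p=1$ shows that every TWS has a finite mean. With $p=1+\chi$ it gives the last assertion of the theorem.

For uniqueness, let $\phi$ and $\psi$ be two TWS, shifted to have mean $0$. By \eqref{eq-fixed},
\[
D(\phi^{-1})=\E Y,\qquad T_u(\phi^{-1})=\phi(\phi^{-1}(u))=u,
\]
and the same holds for $\psi$. Let $X$ equal $\phi^{-1}$ or $\psi^{-1}$, each with probability $1/2$. Then the constant sequence $X_n=X$ is balanced. By Theorem~\ref{th-rigid}, $X$ is almost surely equal in $L_1$ to a non-random function. Hence $\phi=\psi$.

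Now let $X_n=[\mathring f^n(\infty)]^{-1}$. Every subsequence of $\{X_n\}$ is balanced. By Theorem~\ref{th-rigid} and uniqueness, it has a further subsequence along which $\E\|X_n-\phi^{-1}\|_1\to0$. So this convergence holds along the whole sequence, and by \eqref{eq-area} it is \eqref{eq-main}. $\Box$

\section{Discussion}
\label{sec-discuss}

The density condition \eqref{eq-density} was used twice: to make bounded sets small, and to make $R$ strictly concave in \eqref{eq-jensen}. The strict concavity does the work that the strict $L_1$-contraction does in \cite{St-stat}. The extra moment of order $2+\chi$ supplies uniform integrability in \cite{St-stat}. Here uniform integrability follows from equality in \eqref{eq-fatou}, which holds because the quadratic drift gives the exact constant in \eqref{eq-A}.

Among jump sizes with a finite mean, condition \eqref{eq-moment} cannot be weakened. Lemma~\ref{lem-wave} does not use it, and if a TWS $\phi$ has a finite mean, then both $\phi^{-1}(S)$ and $\phi^{-1}(S)+Y$ are integrable, so $m^{(2)}=2\,\E Y<\infty$. Without \eqref{eq-moment}, there is therefore no TWS with mean $0$.

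The other two theorems of \cite{St-stat}, on the uniform bound for the stationary $(1+\chi)$-th moments and on the convergence to a mean-field model, give further information about the system. We have not reproved them, since the limit of the stationary distributions can be found without them.

\end{document}
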